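\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dd}{\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}

\title[Line arrangements without the Troyanov condition]{Calabi--Yau metrics along line arrangements without the Troyanov condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotics of the Ricci-flat K\"ahler metric of an arbitrary klt Calabi--Yau weighted line arrangement in $\mathbb{CP}^2$ at each of its multiple points. Where the Troyanov condition fails, the tangent cone is a product and all the lines but one collide in it. They collide at a polynomial rate if the failure is strict. In the borderline case they collide at the rate $|\log r|^{-1/2}$, and the metric carries logarithmic factors whose coefficient we compute. We also prove the formula for the $L^2$-norm of the curvature conjectured by de Borbon and Spotti.
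\end{abstract}

\maketitle

\section{Introduction}

K\"ahler--Einstein metrics exist on many singular pairs \cite{Yau,EGZ}, but their shape near the singular set is known in few cases. Hein and Sun \cite{HS} described it for a class of isolated conical singularities. De Borbon and Spotti \cite{dBS} did so for line arrangements whose multiple points satisfy a stability condition. The purpose of this paper is to remove that condition.

Let $L_1,\dots,L_n\subset\mathbb{CP}^2$ be distinct lines with weights $\mu_j=1-\beta_j\in(0,1)$. Let $S$ be the set of multiple points and put $L_j^\times=L_j\setminus S$. Our only assumption is that the pair is Calabi--Yau and klt:
\begin{equation}\label{klt}
\sum_j\mu_j=3,\qquad \sum_{L_j\ni p}\mu_j<2\quad\text{for all }p\in S.
\end{equation}
It then carries a weak Ricci-flat K\"ahler metric $g_{RF}$, unique up to scale \cite{EGZ}.

Fix $p\in S$. Relabel the lines through $p$ as $L_0,\dots,L_m$, so that $L_0$ has the smallest angle, and set
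\[
\beta=\beta_0,\qquad \gamma=1-\sum_{j=1}^m\mu_j .
\]
The klt condition reads $\beta+\gamma>0$. If $m=1$ then $p$ is a \emph{double point}. If $m\ge2$ we call $p$ \emph{stable}, \emph{semistable} or \emph{unstable} according as $\gamma<\beta$, $\gamma=\beta$ or $\gamma>\beta$. Stability is the Troyanov condition imposed in \cite{dBS}. It provides a polyhedral K\"ahler (PK) cone metric $g_F$ on $\C^2$ with the given angles along the lines.

At the other points we use a different model. Take affine coordinates $x=(z,w)$ centred at $p$ in which $L_j=\{\ell_j=0\}$, with $\ell_0=z$ and $\ell_j=w-\xi_jz$ for $j\geq 1$. Fix $A\in C_c^\infty(\C)$ with $A\equiv\xi_j$ near each $\xi_j$. At a double point take $\xi_1=0$ and $A=0$. For a positive function $\kappa$ define the Hermitian metric
\begin{equation}\label{hkappa}
h_\kappa=\kappa\,|z|^{2\beta-2}|dz|^2+\kappa^{-1}\prod_{j=1}^m|\ell_j|^{-2\mu_j}\,\bigl|dw-A(w/z)\,dz\bigr|^2 .
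\end{equation}
At a semistable point we also need the number
\begin{equation}\label{cstar}
c_*=2\pi\max\frac{\bigl|\sum_j c_j\xi_j\bigr|^2}{\displaystyle\int_\C\Bigl|\sum_j\frac{c_j}{\xi-\xi_j}\Bigr|^2\prod_j|\xi-\xi_j|^{2\mu_j}\,d^2\xi}.
\end{equation}
Here $1\le j\le m$, $d^2\xi$ is Lebesgue measure, and the maximum is over non-zero $(c_j)\in\C^m$ with $\sum c_j=0$. Write $r$ for the $g_{RF}$-distance to $p$.

\begin{theorem}\label{main}
Assume \eqref{klt} and let $p\in S$. After a dilation of the coordinates the following hold as $r\to0$, uniformly up to the lines, for some $\delta>0$.
\begin{enumerate}
\item[(i)] If $p$ is stable then $|g_{RF}-g_F|_{g_F}=O(r^\delta)$.
\item[(ii)] If $p$ is unstable or a double point then there is a constant $\kappa>0$ with $|g_{RF}-h_\kappa|_{h_\kappa}=O(r^\delta)$.
\item[(iii)] If $p$ is semistable then
\[
|g_{RF}-h_\kappa|_{h_\kappa}=O\bigl(|\log r|^{-1/9}\bigr),\qquad\text{where }\ \kappa=\bigl(c_*\log|x|^{-2}\bigr)^{1/2}.
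\]
\end{enumerate}
\end{theorem}

When every multiple point is stable or double, this is \cite[Theorem 1.1]{dBS}. The next statement confirms the tangent cones predicted for line arrangements in \cite[\S7]{dBS}.

\begin{corollary}\label{cones}
The tangent cone of $g_{RF}$ at $p$ is $g_F$ if $p$ is stable, and $\C_\beta\times\C_\gamma$ otherwise. The volume density is
\begin{equation}\label{nu}
\nu_p=\begin{cases}(\beta+\gamma)^2/4&\text{if }\gamma\le\beta,\\ \beta\gamma&\text{if }\gamma\ge\beta.\end{cases}
\end{equation}
For $1\le i<j\le m$, the distance to $L_j$ from a point of $L_i$ near $p$ is comparable to $r^{\gamma/\beta}$ if $p$ is unstable, and to $r|\log r|^{-1/2}$ if $p$ is semistable.
\end{corollary}

Our second theorem is \cite[Conjecture 6.1]{dBS}. It was posed for arrangements satisfying the Troyanov condition, and we prove it without that restriction.

\begin{theorem}\label{energy}
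Assume \eqref{klt}. The curvature of $g_{RF}$ is square integrable, and
\[
\frac1{8\pi^2}\int|\Rm(g_{RF})|^2\,dV=3-\sum_{j=1}^n\mu_j\,\chi(L_j^\times)+\sum_{p\in S}(\nu_p-1).
\]
\end{theorem}

\begin{remark}
For three lines with $\xi_1=0$ and $\xi_2=1$, the complex beta integral gives
\[
c_*=\frac{2\,\Gamma(\beta_1)\Gamma(\beta_2)\Gamma(1-\beta)}{\Gamma(1-\beta_1)\Gamma(1-\beta_2)\Gamma(\beta)}.
\]
We have not tried to optimize the error exponents $\delta$ and $1/9$.
\end{remark}

\begin{remark}
The proofs are written for any Einstein constant and any compact K\"ahler surface on which the divisor is locally a union of lines. Theorem \ref{general} records the result in that generality.
\end{remark}

\subsection*{Outline of the proof}
The continuity method of \cite{dBS} starts from a K\"ahler reference metric with bisectional curvature bounded above. We do not construct such a metric. We regard $g_{RF}$ as a Hermitian--Yang--Mills metric on the tangent bundle, and compare it by the maximum principle with a Hermitian model $h$ of the same determinant. The model need not be K\"ahler. What matters is that its mean curvature, contracted with the unknown metric, be dominated by the Laplacian of a bounded function.

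At an unstable point a power of $|x|$ serves. At a semistable point we first replace $A$ by a harmonic representative. The leading curvature terms then cancel exactly when the coefficient of the logarithm is $c_*$. A plurisubharmonic barrier controls the remaining terms up to powers of $|\log |x||$, and this rough bound allows us to build a bounded barrier. Once $g_{RF}$ is uniformly equivalent to the model, a Poincar\'e inequality improves the comparison from one scale to the next.

\subsection*{Earlier work}
The closest result after \cite{dBS} is that of de Borbon and Edwards \cite{dBE}. In the unstable case they construct local Calabi--Yau metrics with tangent cone $\C_\beta\times\C_\gamma$, in which the lines collide. Theorem \ref{main} describes the given global metric, and it includes the semistable case.

For projective klt pairs, the metric completion is an RCD space homeomorphic to the variety \cite{GSS,FS}. Karmakar \cite{Ka} proves uniqueness of tangent cones for limits of log Fano pairs with rational weights. Without a divisor, polynomial convergence to the tangent cone is studied in \cite{HS,ChS,Zh}. Zhang \cite{Zh} shows that it forces the semistable and polystable degenerations to agree. Part (iii) gives the exact leading behaviour for pairs where they differ. Energy formulas for a smooth divisor are due to Atiyah--LeBrun \cite{AL} and Song--Wang \cite{SW}. The corresponding algebraic inequality is due to Langer \cite{La}; see also \cite{Li,Pa}.

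Several ideas come from gauge theory. The comparison inequality is taken from Simpson \cite{Si1}. Jacob--S\'a Earp--Walpuski \cite{JSW} and Chen--Sun \cite{CS} compare singular Hermitian--Yang--Mills connections over a smooth base with model metrics, built in \cite{CS} from the Harder--Narasimhan--Seshadri filtration. Powers of logarithms attached to non-split extensions appear in \cite{Si2}. For the view of a cone metric as a metric on the parabolic tangent bundle see \cite{Pa}, \cite[\S6.2]{dBS} and \cite{dB}.

\subsection*{Organization}
Section \ref{back} contains known material. Theorem \ref{main} is proved in Sections \ref{models} (model metrics), \ref{linear} (linear theory) and \ref{apriori} (a priori estimates). Section \ref{chern} proves Theorem \ref{energy}, and Section \ref{picture} treats other surfaces.

\section{Background}\label{back}

\subsection{Weak K\"ahler--Einstein metrics}\label{setting}
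Let $(X,\omega_X)$ be a compact K\"ahler surface and let $D=\sum\mu_jD_j$ with $0<\mu_j<1$. We also write $D$ for the support, $S$ for its singular set, and $D^\times=D\setminus S$. We assume that every $p\in S$ is \emph{linear}: in some holomorphic coordinates centred at $p$, the divisor is a union of lines of total weight less than $2$. The notation of the introduction applies in these coordinates.

A \emph{weak K\"ahler--Einstein metric} $g$ is a positive current $\omega=\omega_X+i\dd\varphi$, with $\varphi$ bounded, that solves
\begin{equation}\label{MA}
\omega^2=e^{f_0-\lambda\varphi}\prod_j|s_j|^{-2\mu_j}\,\omega_X^2 .
\end{equation}
Here $s_j$ defines $D_j$, $\lambda\in\mathbb R$, and $f_0$ is a smooth function such that $\Ric\omega=\lambda\omega$ off $D$. We fix such a metric. We write $\Delta=\tr_\omega i\dd$, and norms and integrals refer to $g$ unless marked otherwise. The symbol $\asymp$ means uniform equivalence. The positive constants $c,C,\delta$ may change from line to line.

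Near a point of $D^\times$ of weight $\mu$, coordinates $(z_1,z_2)$ are \emph{adapted} if $D=\{z_1=0\}$. The \emph{cone frame} is the multivalued frame $(z_1^\mu\partial_{z_1},\partial_{z_2})$. A Hermitian metric is \emph{tame} in these coordinates if its matrix in the cone frame is $G_0(z_2)+E$, where $G_0$ is smooth, positive and diagonal, and where $E$ and its derivatives of order at most two along $z_1\partial_{z_1}$, $\partial_{z_2}$ and their conjugates are $O(|z_1|^\delta)$.

\begin{proposition}\label{known}
The potential $\varphi$ is H\"older continuous and $\omega\ge c\,\omega_X$. The metric $g$ is smooth off $D$ and tame in all adapted coordinates.
\end{proposition}

\begin{proof}
The density in \eqref{MA} is in $L^q$ for some $q>1$, so $\varphi$ is H\"older continuous by \cite{Ko}. The rest is also known (see \cite{GP}), and we recall the argument.

Solve \eqref{MA} with $|s_j|^2+\varepsilon$ in place of $|s_j|^2$, inserting a normalizing constant if $\lambda\ge 0$. If $\lambda>0$, also replace $\varphi$ on the right by smooth uniform approximations with $i\dd\ge-2\omega_X$. We obtain smooth metrics $\omega_\varepsilon\to\omega$ with uniformly bounded potentials \cite{EGZ}, and
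\[
\Ric\omega_\varepsilon\ge\sum_j\mu_j\,i\dd\log(|s_j|^2+\varepsilon)-C(\omega_X+\omega_\varepsilon).
\]
The sum is at least $-C\omega_X$, so the Chern--Lu inequality gives $\omega_\varepsilon\ge c\,\omega_X$. Smoothness off $D$ follows by elliptic regularity.

Near a given point of $D^\times$ we may choose the bundle metric so that $|s_j|=|z_1|$. Put $u=(|z_1|^2+\varepsilon)^{-\mu}|dz_1|^2_{\omega_\varepsilon}$, and let $\chi$ be a cut-off function supported in the chart. Bochner's formula, direct differentiation, and the bound $\omega_\varepsilon\geq c\,\omega_X$ give respectively
\[
\Delta_\varepsilon\log u\ge-C,\quad \Delta_\varepsilon(|z_1|^2+\varepsilon)^{1-\mu}\ge(1-\mu)^2u,\quad \Delta_\varepsilon\log\chi^2\ge-C\chi^{-2}.
\]
Evaluating at a maximum of $\log(\chi^2u)+(|z_1|^2+\varepsilon)^{1-\mu}$ shows that $\chi^2u\le C$. Together with \eqref{MA}, this makes $g$ locally equivalent to $|z_1|^{-2\mu}|dz_1|^2+|dz_2|^2$.

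A local K\"ahler--Einstein metric with this property has its potential in Donaldson's space $C^{2,\alpha,\beta}$ \cite{CW}. The tangential derivatives of the potential then lie in the same space and have polyhomogeneous expansions \cite{YZ}. This gives tameness.
\end{proof}

\subsection{Polyhedral K\"ahler cones}\label{PK}
At a stable point we use the following properties of $g_F$; see \cite{Pa} and \cite[\S\S2.2, 3.4]{dBS}. It is flat off $D$. Near each point of $L_j\setminus\{0\}$ it equals $\C_{\beta_j}\times\C$ in suitable adapted coordinates. The dilation $x\mapsto\tau x$ multiplies it by $|\tau|^{\beta+\gamma}$, and its volume density is $(\beta+\gamma)^2/4$. We scale it so that $\det g_F=\prod_j|\ell_j|^{-2\mu_j}$. There is a radius-preserving homeomorphism $\Theta:\C^2\to\mathbb R^4$, which is a diffeomorphism off $D$, with $g_F\asymp\Theta^*g_{euc}$.

\begin{lemma}\label{irred}
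Every $g_F$-parallel complex endomorphism of $T(\C^2\setminus D)$ is scalar.
\end{lemma}

\begin{proof}
Such an endomorphism is holomorphic and commutes with the local holonomy $\diag(e^{2\pi i\beta_j},1)$. Near $L_j\setminus\{0\}$ it is therefore constant and diagonal in the product coordinates. So it extends across $L_j\setminus\{0\}$, preserving $TL_j$, and then across $0$ by Hartogs' theorem. At $0$ it has three distinct eigenlines, so it is scalar there. As it is diagonalizable with constant eigenvalues, it is scalar everywhere.
\end{proof}

\subsection{Comparison of Hermitian metrics}
Until the end of Section \ref{apriori} we work on a small coordinate ball $B$ around $p\in S$. Put $\ell=\ell_0\cdots\ell_m$ and write
\[
\det g=e^{f}\prod_{j=0}^m|\ell_j|^{-2\mu_j}.
\]
The function $f$ is H\"older continuous and $i\dd f=-\lambda\omega$. Since $\beta+\gamma>0$, we can dilate the coordinates so that $f(0)=0$.

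Denote the Chern curvature of a Hermitian metric $h$ by $R_h$. The metric $H=e^{-f/2}g$ satisfies $\Lambda_\omega R_H=0$. For $h$ with $\det h=\det H$ we set
\[
s=H^{-1}h,\qquad v_h=\tr s-2\ge0,\qquad e_h=|\Lambda_\omega R_h|_h .
\]
Because $\det s=1$, a bound on $v_h$ is the same as an equivalence $h\asymp g$. Off $D$ we have $\Delta\tr s=|(\db s)s^{-1/2}|^2-\tr(s\,i\Lambda_\omega R_h)$, and consequently
\begin{equation}\label{logtr}
\Delta\log\tr s\ge-e_h ;
\end{equation}
see \cite[Lemma 3.1]{Si1}. Note that $\tr R_h=0$ and $\tr(s^{-1}\nabla^hs)=0$. So wherever $h\asymp g$ we also have
\begin{equation}\label{boch}
\begin{gathered}
\Delta v_h\ge c|\nabla^hs|^2-C|s-1|\,e_h,\\
v_h\asymp|s-1|^2,\qquad |dv_h|\le C|s-1||\nabla^hs| .
\end{gathered}
\end{equation}

\section{Model metrics}\label{models}

\subsection{A triangular ansatz}
Suppose that $\gamma\ge\beta$. Put $\xi=w/z$ and $P(\xi)=\prod_{j\ge1}(\xi-\xi_j)^{-\mu_j}$. Given a real function $a$ and a complex function $A(\xi)$, let
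\[
\alpha_1=z^{\beta-1}dz,\qquad \alpha_2=z^{\gamma-1}P(\xi)\,(dw-A\,dz),
\]
\[
h[a,A]=e^a|\alpha_1|^2+e^{-a}|\alpha_2|^2 .
\]
The forms $\alpha_i$ are multivalued with unitary monodromy. We have $\det h[a,A]=\det H$ and $h_\kappa=h[\log\kappa,A]$. Moreover
\[
\db\alpha_1=0,\qquad\db\alpha_2=b\wedge\alpha_1,\qquad\text{where } b=-z^{\gamma-\beta}P\,\db A .
\]
Hence, in the frame dual to $(\alpha_1,\alpha_2)$, the Chern connection has matrix
\begin{equation}\label{conn}
\begin{pmatrix}\partial a&e^{-2a}\bar b\\-b&-\partial a\end{pmatrix}.
\end{equation}
In the \emph{unitary frame}, dual to $(e^{a/2}\alpha_1,e^{-a/2}\alpha_2)$, the curvature is skew-Hermitian with
\begin{equation}\label{curv}
R_{11}=-R_{22}=-\dd a-e^{-2a}\,\bar b\wedge b,\qquad R_{21}=-e^{-a}(\partial b-2\,\partial a\wedge b).
\end{equation}

From now on $A$ is the function fixed in the introduction. Let $\{|\xi|\le K\}$ be a large disc containing the $\xi_j$ and the support of $A$; at a double point take $K=0$. Put $\epsilon=e^{-a}|x|^{\gamma-\beta}$.

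\begin{lemma}\label{straight}
Suppose that $a$ is constant, or that $\gamma=\beta$ and $e^{2a}\asymp\log|x|^{-2}$. There is a homeomorphism $\Theta$ between neighbourhoods of $0$ in $\C^2$ and $\mathbb R^4$, which is a diffeomorphism off $D$, such that $h[a,A]\asymp\Theta^*g_{euc}$. On $\{|\xi|>K\}$ it commutes with rotations of the first coordinate. The function $\varrho=|\Theta|$ satisfies
\begin{equation}\label{rho}
\varrho^2\asymp e^a|z|^{2\beta}+e^{-a}|w|^{2\gamma},
\end{equation}
and on $\{|\xi|\le K\}$ we have
\begin{equation}\label{thin}
h[a,A]\asymp\varrho^2\bigl(|dz/z|^2+\epsilon^2|P|^2|d\xi|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose a homeomorphism $\Psi$ of $\C$, equal to the identity for $|\xi|\ge K$ and a diffeomorphism off the $\xi_j$, with $\Psi(\xi_1)=0$ and $|\Psi|^{\gamma-1}|d\Psi|\asymp|P||d\xi|$. For this it is enough to make $\Psi$ a suitable radial power map near each $\xi_j$. Put
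\[
w'=z\Psi(w/z),\qquad Z=|z|^{\beta-1}z,\qquad W=|w'|^{\gamma-1}w' .
\]
We claim that $h[a,A]\asymp e^a|dZ|^2+e^{-a}|dW|^2$. On $\{|\xi|>K\}$ this is clear, since there $A=0$, $w'=w$ and $|P|\asymp|\xi|^{\gamma-1}$. On $\{|\xi|\le K\}$ use
\[
dw-A\,dz=z\,d\xi+(\xi-A)\,dz,\qquad dw'=z\,d\Psi+\Psi\,dz .
\]
The functions $P\cdot(\xi-A)$, $|\Psi|^\gamma$ and $\epsilon$ are bounded there. So both metrics are equivalent to $e^a|z|^{2\beta}(|dz/z|^2+\epsilon^2|P|^2|d\xi|^2)$.

If $a$ is constant, take $\Theta=(Z,W)$. Otherwise put $\mathcal L=-\log(|Z|^2+|W|^2)\asymp e^{2a}$ and take $\Theta=(\mathcal L^{1/4}Z,\mathcal L^{-1/4}W)$. Near $0$ this sends the spheres $\{\mathcal L=\text{const}\}$ to nested ellipsoids, so it is a homeomorphism. The terms of $d\Theta$ that contain $d\mathcal L$ have relative size $O(\mathcal L^{-1/2})$. The remaining assertions can be read off from these formulas.
\end{proof}

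\subsection{The harmonic representative}

\begin{lemma}\label{harm}
Let $p$ be semistable. There is a function $A_*(\xi)$, smooth off the $\xi_j$, such that $P\cdot(A_*-A)$ is bounded and $b=-P\,\db A_*$ satisfies $\partial b=0$. There is also a function $t=\log|x|^2+\tau(\xi)$, smooth off $D$, with $\tau\in C^0\cap W^{1,2}(\mathbb{CP}^1)$ and
\begin{equation}\label{ddt}
i\dd t=\frac2{c_*}\,i\,\bar b\wedge b .
\end{equation}
\end{lemma}

\begin{proof}
Consider the space of functions $q'=\sum_{j\ge1} c_j/(\xi-\xi_j)$ with $\sum c_j=0$, and give it the inner product $\langle q',q''\rangle=\int q'\,\overline{q''}\,|P|^{-2}d^2\xi$. Let $q$ be the element such that $\langle q',q\rangle=-\pi\sum c_j\xi_j$ for all $q'$. By \eqref{cstar}, $\|q\|^2=\pi c_*/2$, which is positive because $m\ge2$. Define
\[
A_*(\xi)=\xi_1-\frac1\pi\int_\C\Bigl(\frac1{\eta-\xi}-\frac1{\eta-\xi_1}\Bigr)\frac{\overline{q(\eta)}}{|P(\eta)|^2}\,d^2\eta .
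\]
Then $\partial A_*/\partial\bar\xi=\bar q\,|P|^{-2}$, and the choice of $q$ gives $A_*(\xi_j)=\xi_j$.

For $k>2$, this normalized Cauchy transform maps $L^k(\C)$ to functions that are globally H\"older of exponent $1-2/k$. Near $\xi_j$ the density $\bar q\,|P|^{-2}$ is $O(|\xi-\xi_j|^{2\mu_j-1})$, so it lies in $L^{2/(1-\mu_j)}$. Near infinity it is $O(|\xi|^{-2\beta})$, so it lies in $L^{2/\beta}$. Hence $A_*-\xi_j=O(|\xi-\xi_j|^{\mu_j})$ at $\xi_j$ and $A_*=O(|\xi|^{1-\beta})$ at infinity. Thus $P\cdot(A_*-A)$ is bounded.

The form $\bar b=-q\,d\xi/P$ is holomorphic, so $\partial b=0$. The right side of \eqref{ddt} is a form on $\mathbb{CP}^1$ with density in $L^k$ for some $k>1$. Its mass is $4\|q\|^2/c_*=2\pi$, which is also the mass of $i\dd\log(1+|\xi|^2)$. We can therefore solve \eqref{ddt} with $\tau\in W^{2,k}\subset C^0\cap W^{1,2}$.
\end{proof}

\subsection{The models and their mean curvature}
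By a \emph{model} we mean one of the following metrics. In each case we single out a reference model $h_{ref}$.
\begin{itemize}
\item At a stable point the only model is $h_{ref}=g_F$.
\item At an unstable or double point the models are the $h[a,A]$ with $a$ constant, and $h_{ref}=h[0,A]$.
\item At a semistable point the models are
\[
h^\sigma=h[a,A_*],\qquad e^{2a}=c_*(\sigma-t),\qquad\sigma\in\mathbb R,
\]
defined where $t<\sigma$, and $h_{ref}=h^0$. We write $T=-t$ and shrink $B$ so that $T>2$.
\end{itemize}
In the last case Lemma \ref{harm} gives
\begin{equation}\label{switch}
|h^0-h_\kappa|_{h_\kappa}=O(T^{-1/2})\qquad\text{for }\kappa=(c_*\log|x|^{-2})^{1/2}.
\end{equation}
So in every case $h_{ref}\asymp\Theta^*g_{euc}$, with $\Theta$ from Section \ref{PK} or Lemma \ref{straight}, and we put $\varrho=|\Theta|$. At stable and double points the models are flat, so $e_h=0$.

\begin{lemma}\label{error}
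If $p$ is unstable and $|a|\le C$ then
\begin{equation}\label{errU}
e_h+e^{-2a}|b|^2\le C\Delta|x|^{\gamma-\beta}.
\end{equation}
If $p$ is semistable and $h=h^\sigma$ then, wherever $\sigma-t\asymp T$,
\begin{align}
e_h+|\partial a|^2+e^{-2a}|b|^2&\le C\Delta(-\log T),\label{errS1}\\
e_h&\le C\bigl(\Delta T^{-1/4}+T^{-7/4}|\partial t|^2\bigr).\label{errS2}
\end{align}
The constants do not depend on the metric $g$ used for norms and traces.
\end{lemma}

\begin{proof}
In the unstable case $b$ is homogeneous of degree $\gamma-\beta$ and vanishes in a conical neighbourhood of each line. By \eqref{curv}, the entries of $R_h$ and the form $\bar b\wedge b$ have Euclidean norm $O(|x|^{\gamma-\beta-2})$. Since $i\dd|x|^{\gamma-\beta}\ge c|x|^{\gamma-\beta-2}\omega_{euc}$, we get \eqref{errU}.

In the semistable case
\[
\dd a=-\frac{\dd t}{2(\sigma-t)}-\frac{\partial t\wedge\db t}{2(\sigma-t)^2}.
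\]
By \eqref{ddt}, the first term cancels $e^{-2a}\bar b\wedge b$ in \eqref{curv}. As $\partial b=0$, we are left with
\[
R_{11}=\frac{\partial t\wedge\db t}{2(\sigma-t)^2},\qquad R_{21}=-\frac{\partial t\wedge b}{c_*^{1/2}(\sigma-t)^{3/2}} .
\]
Also $|b|^2\asymp\Delta t$ by \eqref{ddt}. Therefore
\[
e_h\le C\bigl(T^{-2}|\partial t|^2+T^{-3/2}|\partial t|(\Delta t)^{1/2}\bigr).
\]
Now use the Cauchy--Schwarz inequality, together with $\Delta(-\log T)=T^{-1}\Delta t+T^{-2}|\partial t|^2$ and $\Delta T^{-1/4}\ge\frac14T^{-5/4}\Delta t$.
\end{proof}

\section{Linear theory}\label{linear}

In this section \emph{subharmonic} means locally Lipschitz off $D$ and weakly $\Delta$-subharmonic there. Note that $\log|\ell|$ is harmonic off $D$. We may assume that $|\ell|\le1$ on $B$.

\subsection{A maximum principle}

\begin{lemma}\label{maxp}
Let $u$ be subharmonic on a neighbourhood of $\overline B$. Suppose that $u$ is bounded above near every point of $D\setminus\{0\}$, and that $u\le C(1-\log|\ell|)$. Then $u\le\sup_{\partial B\setminus D}u$ on $B\setminus D$.
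\end{lemma}

\begin{proof}
Take $M>\sup_{\partial B\setminus D}u$ and $\varepsilon>0$. The function $\tilde u=(u+\varepsilon\log|\ell|-M)_+$ is subharmonic, and it vanishes near $\partial B$ and near $D\setminus\{0\}$. The Caccioppoli inequality, with a Euclidean cut-off at the origin, gives
\[
\int_{|x|>2\rho}|d\tilde u|^2\,\omega^2\le C\rho^{-2}\int_{|x|<2\rho}\tilde u^2\,\omega_{euc}\wedge\omega .
\]
The potential of $\omega$ is H\"older continuous, so integration by parts shows that $\int_{|x|<2\rho}\omega_{euc}\wedge\omega\le C\rho^{2+\delta}$. By Proposition \ref{known}, $\omega_{euc}\wedge\omega\le C\omega^2$. Every power of $\log|\ell|$ is integrable against $\omega^2$. By H\"older's inequality the right side is thus $O(\rho^{\delta/2})$. So $\tilde u$ is constant, hence zero. Let $\varepsilon\to0$.
\end{proof}

\subsection{A bounded barrier at semistable points}
The next lemma deals with the last term of \eqref{errS2}.

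\begin{lemma}\label{barrier}
Let $p$ be semistable and put $\hat h=h[0,A]$. Suppose that for some $N$ we have $cT^{-N}\hat h\le g\le CT^N\hat h$ on $B$. Then for all large $k$ there is a locally Lipschitz function $\psi$ on $\{T>k\}\setminus D$ with
\[
|\psi|\le Ck^{-1/4},\qquad \Delta\psi\ge\Delta T^{-1/4}+T^{-7/4}|\partial t|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Sigma_j=\{j\le T< j+1\}$. It suffices to solve, for large $j$,
\begin{equation}\label{psij}
-\Delta\psi_j=\mathbf 1_{\Sigma_j}|\partial t|^2\ \text{ on }B\setminus D,\qquad 0\le\psi_j\le C\log j ,
\end{equation}
since we can then take $\psi=T^{-1/4}-\sum_{j\ge k}j^{-7/4}\psi_j$.

Let $U\Subset B\setminus D$ be a smooth domain. Let $u\geq0$ solve the equation in \eqref{psij} on $U$ with zero boundary values, extend it by zero, and put $M=\sup u$. We shall prove that $M\le C\log j$ with $C$ independent of $U$. Then $\psi_j$ is the increasing limit of these solutions as $U$ exhausts $B\setminus D$.

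The volume forms of $g$ and $\hat h$ are equivalent. The metric $\hat h$ is homogeneous of degree $2\beta$ and $\tau\in W^{1,2}$, so $\int_{\Sigma_j}|\partial t|_{\hat h}^2\le Ce^{-\beta j}$. Multiplying the equation by $u$ and integrating, we get
\begin{equation}\label{en}
\int_{T\le j}|du|^2_{\hat h}\le Cj^N\int|du|^2\le Cj^{2N}Me^{-\beta j}.
\end{equation}
By Lemma \ref{straight}, $\hat h$ is equivalent to a Euclidean metric whose radius is $\hat\varrho\asymp e^{-\beta T/2}$. For $C\le n\le j/2$, the level set $Y=\{T=j-n\}$ lies well inside an annulus $\{\hat\varrho\asymp e^{-\beta(j-n)/2}\}$ contained in $B\cap\{T<j\}$. On this annulus $u$ is a non-negative subsolution of an equation in divergence form with ellipticity ratio $O(j^{2N})$. The constant in Moser's local boundedness estimate is polynomial in this ratio. Combining that estimate with Hardy's inequality outside a ball of $\mathbb R^4$ and with \eqref{en}, we find $N'$ such that
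\[
\sup_Yu^2\le Cj^{N'}e^{\beta(j-n)}\int_{T\le j}|du|^2_{\hat h}\le Cj^{N'+2N}e^{-\beta n}M .
\]
Choose $n=O(\log j)$ so that the right side is at most $M$. The maximum principle gives $u\le M^{1/2}$ on $\{T\le j-n\}$.

Let $\Phi(t)$ be the $C^{1,1}$ function that vanishes for $t\le-j-1$ and has $\Phi''=\mathbf 1_{[-j-1,-j]}$. Since $\Delta t\ge0$, the function $u+\Phi(t)$ is subharmonic on $U$. On $\{T\ge j-n\}$ we have $0\le\Phi\le n+1$. The maximum principle on $U\cap\{T>j-n\}$ now gives $M\le M^{1/2}+n+1$. Hence $M\le C\log j$.
\end{proof}

\subsection{Uniformly elliptic estimates}
Put
\[
B_k=\{\varrho<2^{-k}\},\qquad N_k=\{2^{-k-1}<\varrho<2^{-k+1}\}.
\]

\begin{lemma}\label{ell}
Suppose that $g\asymp h_{ref}$, and let $u\ge0$ be bounded and subharmonic on $B_k$. Then
\[
\text{\rm(a)}\ \sum_{j\ge k+2}4^j\int_{N_j\setminus D}\Delta u\le C\osc_{B_k}u,\qquad\quad
\text{\rm(b)}\ \sup_{B_{k+1}}u\le C\avg_{N_{k+1}}u .
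\]
\end{lemma}

\begin{proof}
In the coordinates $\Theta$, the Laplacian is a uniformly elliptic operator in divergence form with measurable coefficients. The subsolutions $\max(u+\varepsilon\log|\ell|,-1)$ are constant near $D$. Letting $\varepsilon\to0$ shows that $u$ is a weak subsolution across $D$.

By \cite{LSW}, the Green function of $B_k$ with pole at $0$ is at least $c\varrho^{-2}$ on $B_{k+1}$. So (a) follows from the Riesz representation of $u$ at $0$. For (b), apply local boundedness along $\partial B_{k+1}$ and then the maximum principle.
\end{proof}

The set $\Theta(D)$ has zero three-dimensional measure, so it is removable for $W^{1,2}$. Hence, if $g\asymp h_{ref}$, the Rellich theorem and the Poincar\'e inequality hold on $N_k\setminus D$ as on a Euclidean annulus.

\section{The a priori estimates}\label{apriori}

\subsection{Uniform equivalence}

\begin{proposition}\label{bilip}
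Near $p$ we have $g\asymp h_{ref}$. In particular $r\asymp\varrho$.
\end{proposition}

\begin{proof}
Let $u=\log\tr(H^{-1}h_{ref})$. By Proposition \ref{known}, $u$ is bounded near each point of $D\setminus\{0\}$. Since $g\ge c\,g_{euc}$ and $h_{ref}\le C|\ell|^{-C}g_{euc}$, we also have $u\le C(1-\log|\ell|)$.

At a stable or double point, $u$ is subharmonic by \eqref{logtr}. At an unstable point, $u+C|x|^{\gamma-\beta}$ is subharmonic by \eqref{errU}. In these cases Lemma \ref{maxp} bounds $u$.

At a semistable point, $u-C\log T$ is subharmonic by \eqref{errS1}. Lemma \ref{maxp} gives $e^u\le CT^C$. Since $cT^{-1/2}\hat h\le h_{ref}\le CT^{1/2}\hat h$, the hypothesis of Lemma \ref{barrier} holds. With $\psi$ as in that lemma, $u+C\psi$ is subharmonic near $p$ by \eqref{errS2}. A second application of Lemma \ref{maxp}, on a smaller ball, bounds $u$.
\end{proof}

\subsection{Improvement at smaller scales}
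Put $\varepsilon_k=k^{-1/4}$ if $p$ is semistable. Otherwise put $\varepsilon_k=2^{-\delta k}$ with $\delta$ small. Throughout, $k$ is large. In the semistable case \eqref{rho} gives
\begin{equation}\label{Trho}
\beta T=-\log\varrho^2+O(\log T).
\end{equation}

Let $h$ be a model with $h\asymp h_{ref}$ on $B_k$. The constants below depend on $h$ only through this equivalence. At a semistable point the equivalence says that $\sigma-t\asymp T$ on $B_k$, so $|\sigma|\le Ck$. By \eqref{boch} and Lemmas \ref{error} and \ref{barrier}, there is a function $\psi$ on $B_k\setminus D$ with
\begin{equation}\label{sub}
0\le\psi\le C\varepsilon_k,\qquad\Delta(v_h+\psi)\ge c|\nabla^hs|^2 .
\end{equation}

\begin{lemma}\label{poinc}
For $j\ge k+2$ there is a model $h'$, with $h'\asymp h_{ref}$ on $B_{j-1}$, such that
\[
\avg_{N_j}v_{h'}\le C\Bigl(4^j\int_{N_j}|\nabla^hs|^2+\varepsilon_j\Bigr).
\]
\end{lemma}

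\begin{proof}
Denote the quantity in brackets by $I$.

\emph{Stable points.} Take $h'=g_F$. The trace-free part $s_0$ of $s$ satisfies $|s_0|^2\asymp v_h$. It therefore suffices to prove that $\avg_{N_j}|s_0|^2\le C4^j\int_{N_j}|\nabla^hs_0|^2$ for all trace-free endomorphisms $s_0$ in $L^2$, with norms taken for $g_F$. By scaling we may fix $j$. If the inequality failed, there would be a sequence with unit $L^2$-norm and covariant derivatives tending to zero in $L^2$. By Kato's inequality and Rellich's theorem, no mass concentrates along $D$. A subsequence would then converge to a non-zero parallel trace-free endomorphism on $N_j\setminus D$. This extends radially to $\C^2\setminus D$, contrary to Lemma \ref{irred}.

\emph{All other points.} We first claim that
\[
4^j\int_{N_j}\bigl(|\partial a|^2+e^{-2a}|b|^2\bigr)\le C\varepsilon_j .
\]
At a double point the integrand vanishes. Otherwise use Lemma \ref{error} and Lemma \ref{ell}(a) on $B_{j-2}$. At an unstable point apply the latter to $|x|^{\gamma-\beta}$. At a semistable point apply it to $(\sup_{N_j}\log T-\log T)_+$, which is $O(j^{-1}\log j)$ by \eqref{Trho}.

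Let $G$ be the matrix of $H$ in the unitary frame of $h$. It is bounded and Hermitian, with $\det G=1$. By \eqref{conn} and the claim, $4^j\int_{N_j}|dG|^2\le CI$. The entry $G_{11}$ is single valued. So the Poincar\'e inequality gives a constant $\zeta\asymp1$ with $\avg_{N_j}|G_{11}-\zeta|^2\le CI$.

The set $N_j\cap\{|\xi|>K\}$ is a union of circles $\{(e^{i\theta}z,w)\}$, which $\Theta$ maps to round circles of radius $O(2^{-j})$. Around such a circle $\alpha_2$ is single valued, while $\alpha_1$ is multiplied by $e^{2\pi i\beta}\ne1$. Thus $G_{12}$ has non-trivial unitary monodromy, and $\int|G_{12}|^2d\theta\le C\int|\partial_\theta G_{12}|^2d\theta$. By \eqref{thin}, the rest of $N_j$ has relative volume at most $C\sup_{N_j}\epsilon^2\le C\varepsilon_j$; at a double point it has volume zero. Hence $\avg_{N_j}|G_{12}|^2\le CI$. Since $\det G=1$, we conclude that
\[
\avg_{N_j}\bigl|G-\diag(\zeta,\zeta^{-1})\bigr|^2\le CI .
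\]

At an unstable or double point take $h'=h[a+\log\zeta,A]$. At a semistable point, where $h=h^\sigma$, let $t_0$ be a value of $t$ on $N_j$, and take $h'=h^{\sigma'}$ with $\sigma'-t_0=\zeta^2(\sigma-t_0)$. By \eqref{Trho} we have $-t_0\asymp j$. We also have $|t-t_0|\le C\log j$ on $N_j$, and $t\le t_0+C\log j$ on $B_{j-1}$. So $\sigma'-t\asymp T$ on $B_{j-1}$, and the function $a'$ of $h'$ satisfies $e^{a'-a}=\zeta+O(j^{-1}\log j)$ on $N_j$. The estimate for $v_{h'}$ follows.
\end{proof}

\begin{proposition}\label{decay}
For large $k$ there is a model $h_{(k)}$ on $B_k$ such that $\sup_{B_k}v_{h_{(k)}}\le Ck^{-1/4}$ if $p$ is semistable, and $\sup_{B_k}v_{h_{(k)}}\le C2^{-\delta k}$ otherwise.
\end{proposition}

\begin{proof}
Let $d_k$ be the infimum of $\sup_{B_k}v_h$ over all models defined on $B_k$. This sequence is non-increasing, and it is bounded by Proposition \ref{bilip}. Choose $h$ with $\sup_{B_k}v_h\le d_k+\varepsilon_k$. Then $h\asymp h_{ref}$ on $B_k$, uniformly in $k$.

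Let $n$ be a positive integer. By \eqref{sub} and Lemma \ref{ell}(a), there is $j\in[k+2,k+n+1]$ with
\[
4^j\int_{N_j}|\nabla^hs|^2\le\frac Cn(d_k+\varepsilon_k).
\]
Take $h'$ from Lemma \ref{poinc}. Apply \eqref{sub} to $h'$ on $B_{j-1}$, and then use Lemma \ref{ell}(b). This gives
\[
d_{k+n+1}\le d_j\le\sup_{B_j}v_{h'}\le\frac Cn\,d_k+C\varepsilon_k ,
\]
with $C$ independent of $n$ and $k$. Fix $n\ge2C$ and iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $g=e^{f/2}H$ with $f=O(r^\delta)$, so it suffices to prove the estimates for $H$. Recall that $v_h\asymp|H-h|_h^2$. Part (i) is Proposition \ref{decay}.

In part (ii), write $h_{(k)}=h[a_k,A]$. Comparing $h_{(k)}$ and $h_{(k+1)}$ with $H$ on $B_{k+1}$ gives $|a_k-a_{k+1}|\le C2^{-\delta k/2}$. Take $\kappa=\lim e^{a_k}$.

In part (iii), write $h_{(k)}=h^{\sigma_k}$, where $|\sigma_k|\le Ck$. On $N_j$ with $j>k$ we have
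\[
|H-h^0|\le|H-h^{\sigma_k}|+|h^{\sigma_k}-h^0|\le C\bigl(k^{-1/8}+k/j\bigr).
\]
With $k=\lfloor j^{8/9}\rfloor$ this is $O(j^{-1/9})$. Conclude by \eqref{switch}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
Stable and double points are immediate. In the other cases, given $\rho>0$, let $\kappa_\rho$ be the value of $\kappa$ at some point with $\varrho=\rho$. Rescale by
\begin{equation}\label{resc}
z=z_\rho\hat z,\qquad w=w_\rho\hat w,\qquad\text{where }\ \kappa_\rho z_\rho^{2\beta}=\kappa_\rho^{-1}w_\rho^{2\gamma}=\rho^2 .
\end{equation}
Then $z_\rho/w_\rho\to0$ as $\rho\to0$. Let $g_C=|\hat z|^{2\beta-2}|d\hat z|^2+|\hat w|^{2\gamma-2}|d\hat w|^2$, and fix $\eta>0$. On bounded sets, Theorem \ref{main} gives $\rho^{-2}g=(1+o(1))g_C$ where $|\hat w|\ge\eta$. It also gives $\rho^{-2}g\ge(1-o(1))|\hat z|^{2\beta-2}|d\hat z|^2$ everywhere.

Consider the map of the second factor that moves each point radially towards the apex by the $g_C$-radius of the disc $\{|\hat w|\le\eta\}$, collapsing that disc. Its product with the identity is $(1+o(1))$-Lipschitz from $\rho^{-2}g$ to $g_C$. This bounds distances from below. By Lemma \ref{straight}, the set $\{|\hat w|\le\eta\}$ lies in a tube of radius $O(\eta^\gamma)+o(1)$, so paths in its complement give the matching upper bound. The tube also has small volume. Letting $\rho\to0$ and then $\eta\to0$, we obtain the tangent cone and the density $\beta\gamma$.

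Finally, by \eqref{thin}, the distance between $L_i$ and $L_j$ is comparable to $\epsilon r$. Along these lines $\epsilon\asymp r^{\gamma/\beta-1}$ in the unstable case, and $\epsilon\asymp|\log r|^{-1/2}$ in the semistable case.
\end{proof}

\section{Chern--Weil integrals}\label{chern}

We use connections on $T(X\setminus D)$ whose $(0,1)$-part is $\db$. Let $R$ be the $(1,1)$-part of the curvature of such a connection $\nabla$, and let $\langle\cdot,\cdot\rangle$ be the polarization of the determinant. For reasons of type, $c_2(\nabla)=-\frac1{4\pi^2}\langle R,R\rangle$. If $\nabla'=\nabla+\theta$ is another such connection, then $R'=R+\db\theta$ and
\begin{equation}\label{CS}
c_2(\nabla')-c_2(\nabla)=-\frac1{4\pi^2}\,d\langle\theta,R+R'\rangle .
\end{equation}
Since $g$ is Einstein, $c_2(\nabla^g)=\frac1{8\pi^2}|\Rm|^2dV$, where $|\Rm|$ is the norm of the curvature operator. Our aim is to show that this form integrates to
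\begin{equation}\label{c2}
c_2(X,D)=\chi(X)-\sum_j\mu_j\,\chi(D_j\setminus S)+\sum_{p\in S}(\nu_p-1).
\end{equation}

\subsection{Estimates at the multiple points}
Near each $p\in S$, let $h$ be the metric $g_F$ or $h_\kappa$ of Theorem \ref{main}. It is tame in suitable adapted coordinates. For $h_\kappa$ these are $(z,w)$ along $L_0$ and $(\ell_j,z)$ along the other lines. Let $\Gamma=\nabla^h-d$, where $d$ is the trivial connection of the coordinates $x$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\eta_\varepsilon=\chi(|x|/\varepsilon)$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] The form $c_2(\nabla^h)$ is integrable near $p$. Moreover $\int d\eta_\varepsilon\wedge\langle\Gamma,R_h\rangle\to0$ as $\varepsilon\to0$.
\item[(b)] On an annulus $N=\{C^{-1}\rho<\varrho<C\rho\}$ we have, as $\rho\to0$,
\[
\|R_h\|_{L^2(N)}=O(1),\qquad\|\nabla^g-\nabla^h\|_{L^2(N)}=o(\rho).
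\]
\end{enumerate}
\end{lemma}

\begin{proof}
At stable and double points $R_h=0$, and only the last estimate needs proof. Suppose for now that $p$ is unstable or semistable. We use the unitary frame, and measure forms with the cylindrical metric $|dx|^2/|x|^2$.

(a) The forms $\partial a$ and $\dd a$ are $O(\epsilon^2)$. Indeed they vanish in the unstable case, and $\epsilon^2\asymp T^{-1}$ in the semistable case. By \eqref{curv}, the diagonal entries of $R_h$ are $O(\epsilon^2)$ and the others are $O(\epsilon)$. So $c_2(\nabla^h)=O(\epsilon^2)$, which is integrable in the unstable case. In the semistable case $b$ is pulled back from the $\xi$-line, so $\partial b\wedge\overline{\partial b}=0$. Hence $c_2(\nabla^h)=O(\epsilon^4)=O(T^{-2})$, which is again integrable.

By \eqref{conn}, the off-diagonal entries of $\Gamma$ are $e^{-a}\bar b$ and $-e^{-a}z^{\gamma-\beta}P\,\partial A$. Both are $O(\epsilon)$. The diagonal entries are $O(\sum_j|x|/|\ell_j|)$. Thus $\langle\Gamma,R_h\rangle=O(\epsilon^2\sum_j|x|/|\ell_j|)$. The sum is integrable on the unit sphere and $\epsilon\to0$, so (a) follows.

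(b) Apart from the term $\dd a$, the curvature is $O(\epsilon)$ and is supported where $dA\ne0$. By \eqref{thin}, the metric there is equivalent to a conformal multiple of $|dz/z|^2+\epsilon^2|d\xi|^2$. Also $\log|z|$ ranges over an interval of bounded length on this part of $N$. The $L^2$-norm of a $2$-form is conformally invariant, so the contribution to $\|R_h\|_{L^2(N)}^2$ is $O(\epsilon^2\cdot\epsilon^{-4}\cdot\epsilon^2)=O(1)$.

In the semistable case $\tr_h\omega_{euc}\le CT^{1/2}|x|^{2-2\beta}$, so $|\dd a|_h^2\le CT^{-1}|x|^{-4\beta}$. The volume form of $h$ is homogeneous of degree $4\beta$, and $\log|x|$ varies by $O(\log T)$ on $N$. So this term contributes $O(T^{-1}\log T)$.

It remains to prove the last estimate, for $p$ of any type. We have $|\nabla^g-\nabla^h|\le C(|\nabla^hs|+|df|)$. Let $N'$ be a larger annulus of the same kind. Multiply \eqref{boch} by the square of a cut-off function supported in $N'$, with gradient $O(\rho^{-1})$, and integrate by parts. Tameness shows that there is no boundary term along $D$. We get
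\[
\int_N|\nabla^hs|^2\le C\rho^2\Bigl(\sup_{N'}|s-1|^2+\sup_{N'}|s-1|\cdot\|R_h\|_{L^2(N')}\Bigr).
\]
This is $o(\rho^2)$ by Theorem \ref{main}. In the same way, $\Delta f=-2\lambda$ and $f=o(1)$ give $\int_N|df|^2=o(\rho^2)$.
\end{proof}

\subsection{The energy formula}
We need smooth functions $\chi_\rho$ that vanish near $S$ and equal $1$ away from $S$. The transition should take place in annuli $N$ as above, with $|d\chi_\rho|\le C/\rho$. At a stable point take $\chi_\rho=\chi(|x|^{\beta+\gamma}/\rho^2)$. At the other points take $\chi_\rho=\chi(|\hat z|^2+|\hat w|^2)$, in the notation of \eqref{resc}. The gradient bound then follows from
\[
|dz|_h\le C\kappa^{-1/2}|z|^{1-\beta},\qquad |dw|_h\le C\bigl(\kappa^{1/2}|x|^{1-\gamma}+|dz|_h\bigr),\qquad z_\rho\le Cw_\rho .
\]
Define
\[
\nabla^\rho=\chi_\rho\nabla^g+(1-\chi_\rho)\nabla^h .
\]

\begin{lemma}\label{top}
The form $c_2(\nabla^\rho)$ is integrable on $X\setminus D$, with integral $c_2(X,D)$.
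\end{lemma}

\begin{proof}
Patch the trivial connections of coordinate charts, taken adapted along $D^\times$ and linear at $S$. This gives a smooth connection $\nabla^0$ on $TX$ which preserves $TD$ along $D^\times$ and equals $d$ near $S$.

Near a point of $D^\times$ of weight $\mu$, use adapted coordinates in which $g$ and (where it is defined) $h$ are tame. In the cone frame the matrices of $\nabla^\rho$ and $\nabla^0$ have the form
\[
\diag(\phi_1,\phi_2)\,dz_2+E,\qquad \diag(\mu,0)\frac{dz_1}{z_1}+\diag(\phi_1^0,\phi_2^0)\,dz_2+E^0 .
\]
Here the $\phi_i,\phi_i^0$ are smooth functions of $z_2$. The forms $E$, $E^0$, $\db E$, $\db E^0$ are $O(|z_1|^\delta)$ with respect to $|dz_1/z_1|^2+|dz_2|^2$. For $\nabla^\rho$ this follows from tameness. For $\nabla^0$, the change of frame multiplies the off-diagonal entries by $z_1^{\pm\mu}$, and the entry multiplied by $z_1^{-\mu}$ is $O(|z_1|)$ because $\nabla^0$ preserves $TD$. The forms $\phi_2\,dz_2$ and $\phi_2^0\,dz_2$ are the induced connections on $TD^\times$.

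It follows that $c_2(\nabla^\rho)$ is $O(|z_1|^\delta)$ in the same metric, so it is locally integrable along $D^\times$. The same holds for $c_2(\nabla^g)$. Integrability of $c_2(\nabla^\rho)$ near $S$ is Lemma \ref{local}(a).

Extend $\eta_\varepsilon$ by $1$ away from $S$, and put $\theta=\nabla^\rho-\nabla^0$. Multiply \eqref{CS} by $\eta_\varepsilon$ and apply Stokes' theorem outside a thin tube around $D$. On the boundary of the tube,
\[
\langle\theta,R^\rho+R^0\rangle=-\frac\mu2\,\frac{dz_1}{z_1}\wedge\db\bigl((\phi_2+\phi_2^0)\,dz_2\bigr)+O(|z_1|^\delta).
\]
Shrinking the tube gives
\begin{multline*}
\int\eta_\varepsilon\bigl(c_2(\nabla^\rho)-c_2(\nabla^0)\bigr)=\frac1{4\pi^2}\int d\eta_\varepsilon\wedge\langle\Gamma,R_h\rangle\\
-\sum_j\frac{\mu_j}2\int_{D_j}\eta_\varepsilon\bigl(c_1(TD_j,\nabla^\rho)+c_1(TD_j,\nabla^0)\bigr).
\end{multline*}
Let $\varepsilon\to0$. The first term on the right tends to zero by Lemma \ref{local}(a), and $\int c_2(\nabla^0)=\chi(X)$.

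On a line through $p$, the metric $h$ induces $|x|^{2\vartheta-2}|dx|^2$, up to a constant and a power of $\log|x|^{-2}$. If $p$ is stable then $\vartheta=(\beta+\gamma)/2$. Otherwise $\vartheta=\gamma$ on $L_0$ and $\vartheta=\beta$ on the other lines. Apply the Gauss--Bonnet formula on the normalization of $D_j$. The two integrals of $c_1$ tend to $\chi(D_j\setminus S)+\sum\vartheta$ and $\chi(D_j\setminus S)+\sum1$, where the sums run over the branches of $D_j$ at points of $S$. Therefore
\[
\int c_2(\nabla^\rho)=\chi(X)-\sum_j\mu_j\,\chi(D_j\setminus S)-\sum_{p\in S}\ \sum_{\text{branches at }p}\frac{\mu(1+\vartheta)}2 .
\]
At a stable point the inner sum is
\[
\tfrac14(2-\beta-\gamma)(2+\beta+\gamma)=1-\nu_p .
\]
At any other point it is
\[
\tfrac12\bigl((1-\beta)(1+\gamma)+(1-\gamma)(1+\beta)\bigr)=1-\beta\gamma=1-\nu_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
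The $(1,1)$-curvature of $\nabla^\rho$ is
\[
R^\rho=\chi_\rho R_g+(1-\chi_\rho)R_h+\db\chi_\rho\wedge(\nabla^g-\nabla^h).
\]
Let $N$ now be the union of the transition annuli. By Lemma \ref{local}(b), the second term is bounded in $L^2(N)$ and the third tends to zero in $L^2(N)$. By Lemma \ref{local}(a), $\int(1-\chi_\rho)^2c_2(\nabla^h)\to0$. Expanding $\langle R^\rho,R^\rho\rangle$ in Lemma \ref{top}, we find
\[
c_2(X,D)=\frac1{8\pi^2}\int\chi_\rho^2|\Rm|^2\,dV+O\bigl(\|\chi_\rho\Rm\|_{L^2(N)}\bigr)+o(1).
\]
The integral is finite for each $\rho$. It is quadratic in the curvature while the error is linear, so it stays bounded as $\rho\to0$. Hence $\Rm\in L^2$. It follows that $\|\Rm\|_{L^2(N)}\to0$, and in the limit
\begin{equation}\label{final}
\frac1{8\pi^2}\int_{X\setminus D}|\Rm|^2\,dV=c_2(X,D).
\end{equation}
For $X=\mathbb{CP}^2$ this is the stated formula.
\end{proof}

\section{The general picture}\label{picture}

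The arguments above used only the setting of Section \ref{setting}. They give the following, which includes \cite[Conjecture 7.1]{dBS} for divisors with linear singularities.

\begin{theorem}\label{general}
Let $X$ be a compact K\"ahler surface, and let $(X,D)$ be a klt pair such that all singular points of $D$ are linear. Let $g$ be a weak K\"ahler--Einstein metric on $(X,D)$, with Einstein constant of any sign. Then Theorem \ref{main}, Corollary \ref{cones} and formula \eqref{final} hold for $g$. Moreover
\[
3c_2(X,D)-(K_X+D)^2=\frac3{8\pi^2}\int_{X\setminus D}|W^-|^2\,dV ,
\]
where $W^-$ is the anti-self-dual Weyl tensor. The left side vanishes if and only if $g$ has constant holomorphic sectional curvature.
\end{theorem}

\begin{proof}
Only the last two assertions remain. On a K\"ahler--Einstein surface we have the pointwise identity $3c_2-c_1^2=\frac3{8\pi^2}|W^-|^2dV$, and $W^-\equiv0$ exactly when the holomorphic sectional curvature is constant. The first Chern form is $\lambda\omega/2\pi$. Since $\omega$ has bounded potentials, the square of this form integrates to $(K_X+D)^2$. Now use \eqref{final}.
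\end{proof}

As an example, consider $3k$ lines in $\mathbb{CP}^2$, each meeting the others in exactly $k+1$ points, and give them equal weights $\mu$. Let $d_p$ be the number of lines through $p$. Then $\sum d_p=3k(k+1)$ and $\sum d_p(d_p-1)=3k(3k-1)$. So \eqref{c2} gives
\[
c_2(X,D)=3-6k\mu+\frac{\mu^2}4\sum_p d_p^2=3(1-k\mu)^2=\tfrac13(K_X+D)^2 .
\]
For $1/k<\mu<2/\max d_p$ the pair is klt and $K_X+D$ is ample, so its K\"ahler--Einstein metric is complex hyperbolic. This was anticipated in \cite[\S7]{dBS}; for reflection arrangements such metrics are constructed in \cite{CHL}.

We have not treated curve singularities that are not linear, such as cusps and tangencies. The conjectures of \cite[\S7]{dBS} cover these too, and we make no claim about them.

\end{document}
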